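\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\BV}{{\rm BV}(\R^d)\cap L^\infty(\R^d)}
\renewcommand{\epsilon}{\varepsilon}

\title{Spherical Fourier asymptotics of BV functions and applications}
\author{Claude}
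\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The weighted Plancherel identity of Beretti and Gennaioli recovers the $L^2$-jump product of two bounded {\rm BV} functions from an average of their Fourier transforms over a large ball. Under the same hypotheses, we prove that it holds on shells whose thickness diverges arbitrarily slowly, outside a set of radii of density zero. In the same sense it holds on single spheres, provided that the jump sets have no parallel pieces. For $C^2$-rectifiable jump sets, we compute the almost periodic oscillation produced by such pieces. Counterexamples show that the exceptional radii and the second order rectifiability cannot be dispensed with. We apply the results to quadratic discrepancy without averaging over dilations.
\end{abstract}

\tableofcontents

\section{Introduction}

On the line, Wiener's lemma recovers the sum of the squared jumps of a {\rm BV} function $u$ from the mean of $|\xi\hat u(\xi)|^2$ over a long interval, wherever the interval is placed. This paper asks how much averaging over frequencies is needed in higher dimensions.

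Throughout, $d\geq2$, the functions $u,v$ are real, $\hat u(\xi)=\int u(x)e^{-2\pi i\xi\cdot x}\de x$, and $B_R=\{|\xi|<R\}$. We abbreviate $\Ha=\Ha^{d-1}$ and $\Sp=\Sp^{d-1}$. We set $[u]=(u^+-u^-)\nu_{J_u}$ on the jump set $J_u$, and $[u]=0$ elsewhere. Beretti and Gennaioli \cite[Thm.~1.2]{BG} proved that, for $u,v\in\BV$,
\begin{equation}\label{BG}
\lim_{R\to+\infty}\frac{2\pi^2}{R}\int_{B_R}|\xi|^2\hat u\,\overline{\hat v}\de\xi=\J(u,v):=\int[u]\cdot[v]\de\Ha.
\end{equation}
Related formulas were known for measures \cite{AH,Str}, for the heat content \cite{MPPP} and for difference quotients \cite{Pol,HP}. Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO} have since extended \eqref{BG} to general weights of the form $s(|\xi|/R)$. All these results average over a range of frequencies comparable to the frequency itself.

In Section~\ref{Sec2}, we study the contribution of each sphere to \eqref{BG}, that is, the real continuous function
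\[
F_{u,v}(r)=2\pi^2\int_{\partial B_r}|\xi|^2\hat u\,\overline{\hat v}\de\Ha .
\]
Its behaviour is governed by the following set of lengths.

\begin{defn}[Parallel distances]
A \emph{double normal} of length $\ell>0$ is a pair $(x,y)\in J_u\times J_v$ such that $|y-x|=\ell$ and $y-x$ is parallel to both $\nu_{J_u}(x)$ and $\nu_{J_v}(y)$. The length $\ell$ is \emph{negligible} if some $\Ha$-null set contains at least one endpoint of each double normal of length $\ell$. We denote by $\Lambda(u,v)$ the set of lengths that are not negligible.
\end{defn}

When $u=v$ we write $F_u$, $\J(u)$ and $\Lambda(u)$. For instance, $\Lambda(\one_\Omega)$ is empty for a simplex and for an ellipsoid other than a ball, and it is a single point for a ball or a cube. We measure errors with the seminorm
\[
\M(G)=\limsup_{R\to+\infty}\frac1R\int_0^R|G(r)|\de r.
\]
A function $c\colon[0,+\infty)\to\mathbb C$ is \emph{slowly oscillating} if it is bounded, continuous, and $\sup_{0\leq s\leq1}|c(r+s)-c(r)|\to0$ as $r\to+\infty$. Here is our main result.

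\begin{teo}\label{Main}
Let $u,v\in\BV$.
\begin{enumerate}
\item[\rm(i)] For every $\eta>0$ there is a Borel set $Z\subset(0,+\infty)$, with $|Z\cap(0,R)|\leq\eta R$ for all $R>0$, such that
\begin{equation}\label{Shell}
\lim_{L\to+\infty}\frac{2\pi^2}{L}\int_{B_{r+L}\setminus B_r}|\xi|^2\hat u\,\overline{\hat v}\de\xi=\J(u,v)\quad\text{uniformly in }r\in[0,+\infty)\setminus Z.
\end{equation}
\item[\rm(ii)] If $\Lambda(u,v)=\emptyset$, then
\begin{equation}\label{Sphere}
\lim_{R\to+\infty}\frac1R\int_0^R\bigg|2\pi^2\int_{\partial B_r}|\xi|^2\hat u\,\overline{\hat v}\de\Ha-\J(u,v)\bigg|\de r=0.
\end{equation}
\item[\rm(iii)] In general, $\Lambda(u,v)$ is at most countable. For every $\epsilon>0$ there are a finite set $\Lambda'\subset\Lambda(u,v)$ and slowly oscillating functions $c_\ell$ such that
\begin{equation}\label{Expansion}
\M\Big(F_{u,v}(r)-\J(u,v)-\Re\sum_{\ell\in\Lambda'}c_\ell(r)e^{2\pi i\ell r}\Big)<\epsilon.
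\end{equation}
\end{enumerate}
\end{teo}

Identity \eqref{BG} is the case $r=0$ of \eqref{Shell}. As usual, a set $Z$ has density zero if $\M(\one_Z)=0$.

\begin{cor}\label{Density}
Let $u,v\in\BV$, and let $L(r)\to+\infty$, however slowly. Then
\[
\frac{2\pi^2}{L(r)}\int_{B_{r+L(r)}\setminus B_r}|\xi|^2\hat u\,\overline{\hat v}\de\xi\to\J(u,v)
\]
as $r\to+\infty$ outside a set of density zero. If $\Lambda(u,v)=\emptyset$, then $F_{u,v}(r)\to\J(u,v)$ in the same sense. In particular, if $\Omega$ has finite measure and perimeter and $\Lambda(\one_\Omega)=\emptyset$, then outside a set of density zero
\begin{equation}\label{Porod}
2\pi^2r^{d+1}\int_{\Sp}|\widehat\one_\Omega(r\omega)|^2\de\omega\to{\rm Per}(\Omega).
\end{equation}
\end{cor}

The closest results on single spheres that we know concern the order of magnitude of the left-hand side of \eqref{Porod}. Brandolini, Hofmann and Iosevich \cite{BHI} proved that it is bounded for convex bodies and for $C^{1,1/2}$ domains. Iosevich, Merlo and Mourgoglou \cite{IMM} recently showed that it is bounded for all bounded $C^{1,\alpha}$ domains exactly when $\alpha\geq1/4$. For sets of finite perimeter, they deduce from \eqref{BG} that it is bounded along some sequence of radii \cite[Cor.~4.4]{IMM}. In small-angle scattering, \eqref{Porod} is known as Porod's law \cite{Por}, and it was found there that smooth parallel interfaces cause oscillating deviations from it \cite{WS,Cic}. The hypothesis of (ii) also resembles the condition on periodic geodesics of Duistermaat and Guillemin \cite{DG}. Theorem~\ref{Main} requires no regularity beyond $\BV$.

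In Section~\ref{Sec3}, we compute the oscillating terms when the jump sets are \emph{$C^2$-rectifiable}, that is, covered up to an $\Ha$-null set by countably many $C^2$ hypersurfaces. Boundaries of convex bodies and of $C^{1,1}$ domains are of this kind. For $x\in J_u$ and $\omega=\pm\nu_{J_u}(x)$, take the unit normal field of a covering hypersurface that equals $\omega$ at $x$, and let $\kappa_1,\dots,\kappa_{d-1}$ be the eigenvalues of its differential at $x$. For $\Ha$-a.e.\ $x$ they do not depend on the covering. For $\ell>0$, set
\[
q_\ell(x,\omega)=(-i)^{\#\{j\,:\,1+\ell\kappa_j<0\}}\prod_{j=1}^{d-1}|1+\ell\kappa_j|^{1/2}
\]
and
\begin{equation}\label{Jl}
\J_\ell(u,v)=\frac12\int_{J_u}\sum_\omega q_\ell(x,\omega)\,[u](x)\cdot[v](x+\ell\omega)\de\Ha(x),
\end{equation}
where the sum is over those $\omega=\pm\nu_{J_u}(x)$ for which $(x,x+\ell\omega)$ is a double normal.

\begin{teo}\label{AP}
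Let $u,v\in\BV$ have $C^2$-rectifiable jump sets. Then the $c_\ell$ in \eqref{Expansion} can be taken constant, so that $F_{u,v}$ is almost periodic in the sense of Besicovitch. For every $\ell>0$, the integral \eqref{Jl} converges absolutely and
\begin{equation}\label{Bohr}
\lim_{R\to+\infty}\frac{2\pi^2}{R}\int_{B_R}e^{-2\pi i\ell|\xi|}\,|\xi|^2\hat u\,\overline{\hat v}\de\xi=\J_\ell(u,v).
\end{equation}
Moreover, \eqref{Sphere} holds if and only if $\J_\ell(u,v)=0$ for every $\ell>0$.
\end{teo}

For the unit ball we get $\J_2=\frac12(-i)^{d+1}{\rm Per}(B_1)$, in agreement with the asymptotics of Bessel functions. Hence the hypothesis of Theorem~\ref{Main}(ii) cannot be dropped, and a fixed thickness would not suffice in Corollary~\ref{Density}.

In Section~\ref{Sec4}, we turn to irregularities of distribution. For a set $\mathcal P\subset[0,1)^d$ of $N$ points and a dilation factor $\delta>0$, let
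\[
\mathcal D(u;\mathcal P,\delta)=\int_{{\rm SO}(d)}\int_{[0,1)^d}\Big|\sum_{p\in\mathcal P+\Z^d}u\big(\rho(p+\tau)/\delta\big)-N\delta^d\hat u(0)\Big|^2\de\tau\de\rho,
\]
where $\de\rho$ is the Haar probability measure. For $\mathcal P=\{0\}$ this is the variance of a lattice point count, for which Jan\'a\v cek \cite{Jan} obtained averaged asymptotics when $u$ is the indicator of a bounded set and $F_u$ is bounded. The lower bound of Beck--Montgomery type in \cite[Thm.~1.7]{BG} concerns the integral in $\delta$. In the absence of parallel pieces, neither average is needed.

\begin{teo}\label{Disc}
Let $u\in\BV$ satisfy $\Lambda(u)=\emptyset$. Then, as $r\to+\infty$ outside a set of density zero,
\[
r^{1-d}\,\mathcal D(u;\{0\},r)\to\frac{\J(u)}{2\pi^2\Ha(\Sp)}\sum_{k\in\Z^d\setminus\{0\}}|k|^{-d-1}.
\]
If moreover $u$ has compact support, then for a dimensional constant $c_d>0$,
\[
\lim_{N\to+\infty}\ \sup_{\#\mathcal P=N}\big|\big\{\delta\in(0,1):\mathcal D(u;\mathcal P,\delta)<c_d\,\J(u)\,\delta^{d-1}N^{(d-1)/d}\big\}\big|=0.
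\]
\end{teo}

One may hope to remove the exceptional radii, to replace the mean in \eqref{Sphere} by a higher moment, or to have constant amplitudes for every jump set. The appendix disproves all three statements.

\begin{teo}\label{Sharp}
\begin{enumerate}
\item[\rm(i)] Let $0<L(r)=o(r)$. There are a bounded continuous $u\in W^{1,1}(\R^d)$, so that $\J(u)=0$ and $\Lambda(u)=\emptyset$, and radii $r_j\to+\infty$, such that
\[
\min_{[r_j,r_j+L(r_j)]}F_u\to+\infty\qquad\text{and}\qquad\M(F_u^p)=+\infty\quad\forall p>1.
\]
\item[\rm(ii)] There is a bounded domain $\Omega$, of class $C^{1,\alpha}$ for every $\alpha<1$, such that the limit in \eqref{Bohr} does not exist for $u=v=\one_\Omega$ and $\ell=1$. In particular, $F_{\one_\Omega}$ is not an $\M$-limit of trigonometric polynomials.
\end{enumerate}
\end{teo}

For parallel pieces that are not $C^2$-rectifiable, we do not give a geometric criterion for the amplitudes $c_\ell$ to vanish.

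\section{Spherical asymptotics and {\rm BV} functions}\label{Sec2}

We first recall some facts on a function $u\in\BV$, see \cite[Sec.~3.7]{AFP}. The measure $|Du|$ vanishes on $\Ha$-null sets, and $\Ha$-a.e.\ point is either a point of approximate continuity or a jump point. The set $J_u$ is covered, up to an $\Ha$-null set, by countably many $C^1$ hypersurfaces, whose normals agree $\Ha$-a.e.\ on $J_u$ with $\pm\nu_{J_u}$. If $K$ is a Borel set with $\Ha(K)<+\infty$, then $Du_{|K}=[u]\Ha_{|K}$. Finally, $[u]$ is bounded and belongs to $L^2(\Ha)$.

Put $n=d-1$. For a finite $\R^d$-valued measure $\mu$, define
\[
T_r\mu(\omega)=r^{n/2}\hat\mu(r\omega),\qquad\omega\in\Sp.
\]
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Sp;\mathbb C^d)$, linear in the first entry, and $\|\cdot\|$ for $L^2$ norms. Since $\widehat{Du}=2\pi i\xi\hat u$, we have
\[
F_{u,v}(r)=\tfrac12\langle T_rDu,T_rDv\rangle.
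\]
Let $|z\wedge\omega|$ be the length of the component of $z$ orthogonal to $\omega$. This is the length of the spherical gradient of $\omega\mapsto\omega\cdot z$. Hence, for $\psi\in C^\infty(\Sp)$ and $k_\psi(z)=\int_\Sp\psi(\omega)e^{2\pi i\omega\cdot z}\de\omega$, integration by parts gives
\begin{equation}\label{NSP}
|k_\psi(z)|\leq C_{\psi,\delta}(1+|z|)^{-d}\qquad\text{if }|z\wedge\omega|\geq\delta|z|\text{ for all }\omega\in{\rm supp}\,\psi.
\end{equation}

\begin{defn}[Patch]
A \emph{patch} is a compact subset $K$ of a graph $\Gamma=\{z+f(z)e:z\in e^\perp\}$, where $e\in\Sp$, $f\in C^1(e^\perp)$ and $|\nabla f|\leq1/10$. It comes with the unit normal $\nu$ of $\Gamma$ such that $\nu\cdot e>0$, with the cap $\Sigma=\{\omega\in\Sp:\omega\cdot e>1/2\}$, and with a cutoff $\chi\in C_c^\infty(\Sigma;[0,1])$ equal to $1$ on $\nu(K)$. For $a\in L^2(K;\R^d)$ we set
\[
T_ra=T_r(a\Ha_{|K}),\qquad V_ra=\chi\,T_ra.
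\]
\end{defn}

The bound on $\nabla f$ implies
\begin{equation}\label{Trans}
|(y-x)\wedge\omega|\geq\tfrac13|y-x|\quad\text{and}\quad\omega\cdot\nu(x)\geq\tfrac13\qquad\forall x,y\in\Gamma,\ \omega\in\Sigma.
\end{equation}
The boundedness in the next lemma is the secant argument of \cite{BHI}.

\begin{lemma}\label{One}
Let $K$ be a patch, $\psi\in C_c^\infty(\Sigma)$ and $a,b\in L^2(K;\R^d)$. Then $\langle\psi T_ra,T_rb\rangle$ is bounded for $r>0$, and it tends to $\int_K\psi(\nu)\,a\cdot b\de\Ha$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
We have
\[
\langle\psi T_ra,T_rb\rangle=\int_\Gamma a(x)\cdot\int_\Gamma r^nk_\psi(r(y-x))\,b(y)\de\Ha(y)\de\Ha(x).
\]
By \eqref{NSP}, \eqref{Trans} and Schur's test, the right-hand side is bounded by $C_\psi\|a\|\|b\|$ for all $a,b\in L^2(\Gamma)$. So it suffices to find its limit for $a,b\in C_c(\Gamma)$. In that case the inner integral is uniformly bounded. By rescaling around $x$ and dominated convergence, it tends to $b(x)\int_{\nu(x)^\perp}k_\psi\de\Ha$. Parametrize $\Sigma$ by $\omega(\zeta)=\zeta+\sqrt{1-|\zeta|^2}\,\nu(x)$, with $\zeta\in\nu(x)^\perp$. The restriction of $k_\psi$ to $\nu(x)^\perp$ is then the inverse Fourier transform of $\psi(\omega(\zeta))(1-|\zeta|^2)^{-1/2}$, and so its integral is $\psi(\nu(x))$.
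\end{proof}

Taking $\psi=\chi^2$ and $\psi=(\chi-\chi_1)^2$, we obtain
\begin{equation}\label{Iso}
\|V_ra\|\to\|a\|\qquad\text{and}\qquad\|V_ra-\chi_1T_ra\|\to0
\end{equation}
for every real $\chi_1\in C_c^\infty(\Sigma)$ equal to $1$ on $\nu(\{a\neq0\})$.

Now fix $u,v\in\BV$. By rectifiability and inner regularity, there are pairwise disjoint patches $K_1,K_2,\dots$ that cover $J_u\cup J_v$ up to an $\Ha$-null set $\mathcal N_0$. We may assume that each of them lies in one of the sets $J_u\setminus J_v$, $J_v\setminus J_u$, $J_u\cap J_v$, and that its normal equals $\pm\nu_{J_u}$ and $\pm\nu_{J_v}$ wherever these are defined. We use $K_i$ with both orientations $\pm e_i$ and with the cutoffs $\chi_i(\pm\omega)$, and we call the resulting operators $V_r^{i,\pm}$. Set
\begin{equation}\label{FN}
U_N=\bigcup_{i\leq N}K_i,\qquad W_r^N=\sum_{i\leq N}(V_r^{i,+}+V_r^{i,-}),\qquad F_N(r)=\tfrac12\langle W_r^N[u],W_r^N[v]\rangle.
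\end{equation}
What is discarded in passing from $F_{u,v}$ to $F_N$ can be very large on some spheres. We show that it is small in the mean, using the Gaussian blow-up of \cite{MPPP} and \cite[Sec.~2]{BG}.

\begin{prop}\label{Reduction}
We have $\M(F_{u,v}-F_N)\to0$ as $N\to+\infty$.
\end{prop}

\begin{proof}
Let $\mathcal G_R(G)=R^{-1}\int_0^\infty e^{-\pi r^2/R^2}G(r)\de r$. If $G\geq0$, then $R^{-1}\int_0^RG\leq e^\pi\mathcal G_R(G)$. For a finite measure $\mu$,
\begin{equation}\label{Gauss}
\mathcal G_R(\|T_r\mu\|^2)=\int\Theta_R\mu\cdot\de\mu,\qquad\text{where}\quad\Theta_R\mu(x)=R^n\int e^{-\pi R^2|x-y|^2}\de\mu(y).
\end{equation}
An integration by parts gives
\[
\Theta_RDu(x)=2\pi\int_{\R^d}u(x+z/R)\,z\,e^{-\pi|z|^2}\de z.
\]
This is bounded by $C_d\|u\|_\infty$. It tends to $0$ at points of approximate continuity, and to $[u](x)$ at jump points, since $2\pi\int_0^\infty te^{-\pi t^2}\de t=1$. Next, let $\mu_i=[u]\Ha_{|K_i}$. The functions $\Theta_R\mu_i$ are uniformly bounded. They tend to $0$ off $K_i$, and to $[u](x)$ at those $x\in K_i$ that are Lebesgue points of $[u]\one_{K_i}$ on the corresponding graph. Both convergences hold $\Ha$-a.e., hence $|Du|$-a.e.

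The measure $\lambda_N=Du-\sum_{i\leq N}\mu_i$ is the restriction of $Du$ to $\R^d\setminus U_N$. By \eqref{Gauss} and dominated convergence, as $R\to+\infty$,
\begin{equation}\label{TwoLimits}
\mathcal G_R(\|T_r\lambda_N\|^2)\to\int_{J_u\setminus U_N}|[u]|^2\de\Ha,\qquad\mathcal G_R(\|T_r\mu_i\|^2)\to\int_{K_i}|[u]|^2\de\Ha.
\end{equation}
The function $\tilde\chi_i(\omega)=\chi_i(\omega)+\chi_i(-\omega)$ takes values in $[0,1]$, so $(1-\tilde\chi_i)^2\leq1-\tilde\chi_i^2$. By \eqref{Iso}, $\|\tilde\chi_iT_r\mu_i\|^2\to2\int_{K_i}|[u]|^2\de\Ha$. Since $\mathcal G_R(1)=1/2$, we get
\[
\mathcal G_R\big(\|(1-\tilde\chi_i)T_r\mu_i\|^2\big)\leq\mathcal G_R\big(\|T_r\mu_i\|^2\big)-\mathcal G_R\big(\|\tilde\chi_iT_r\mu_i\|^2\big)\to0.
\]
As $T_rDu-W_r^N[u]=T_r\lambda_N+\sum_{i\leq N}(1-\tilde\chi_i)T_r\mu_i$, it follows that
\[
\M\big(\|T_rDu-W^N_r[u]\|^2\big)\leq e^\pi\int_{J_u\setminus U_N}|[u]|^2\de\Ha.
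\]
The right-hand side tends to $0$ as $N\to+\infty$, and the case $N=0$ shows that $\M(\|T_rDu\|^2)$ is finite. The same holds for $v$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For later use, note that \eqref{Gauss}, applied to a single component of the gradient, gives
\begin{equation}\label{Uniform}
\frac1R\int_{B_R}|\widehat{D_ku}|^2\de\xi\leq C_d\|u\|_\infty|D_ku|(\R^d)\qquad\forall R>0,
\end{equation}
an estimate that is also in the appendix of \cite{BG}.

We now study the interaction of two patches $K$ and $K'$, and we mark with a prime the objects attached to the second one. A pair $(x,y)\in K\times K'$ is \emph{linked} if $\nu(x)=\nu'(y)$ and $|(y-x)\wedge\nu(x)|=0$. Linked pairs form a compact set, on which both projections are injective by \eqref{Trans}. This set is therefore the graph of a homeomorphism
\[
\Psi(x)=x+t(x)\nu(x)
\]
from a compact set $E\subset K$ onto a compact subset of $K'$, and $t\colon E\to\R$ is continuous. By the \emph{spectrum} of a bounded function on $\R$ we mean the support of its distributional Fourier transform. In the next two statements, $a\in L^2(K;\R^d)$ and $b\in L^2(K';\R^d)$ are fixed.

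\begin{lemma}\label{Spectrum}
Let $A\subset K$ and $A'\subset K'$ be Borel sets. Let $I\subset\R$ be a bounded open set that contains $t(x)$ for every linked pair $(x,y)\in A\times A'$. Then for every $\epsilon>0$ there is a bounded continuous function $G$ on $\R$, whose spectrum is a compact subset of $I$, such that
\[
\limsup_{r\to+\infty}\big|\langle V_r(a\one_A),V_r'(b\one_{A'})\rangle-G(r)\big|\leq\epsilon.
\]
In particular, taking $I=\emptyset$, the inner product tends to $0$ if $A\times A'$ contains no linked pair.
\end{lemma}

\begin{proof}
By \eqref{Iso} and inner regularity, at the cost of an error $\epsilon$ we may assume that $A$ and $A'$ are compact. Consider the three continuous functions of $(x,y,\omega,\omega')$
\begin{equation}\label{Three}
|\omega-\omega'|,\qquad|(y-x)\wedge\omega|,\qquad{\rm dist}\big(\omega\cdot(y-x),\R\setminus I\big).
\end{equation}
By hypothesis, their maximum is positive at $(x,y,\nu(x),\nu'(y))$ for every $(x,y)\in A\times A'$. By compactness, it is at least $2\delta$ there, for some $\delta>0$.

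Partition $A$ and $A'$ into finitely many Borel sets $A_p$ and $A'_q$ of small diameter. Choose real cutoffs $\chi_p\in C_c^\infty(\Sigma)$ and $\chi'_q\in C_c^\infty(\Sigma')$, with supports of small diameter, equal to $1$ on $\nu(A_p)$ and $\nu'(A_q')$ respectively. If all diameters are small enough, then for each $(p,q)$ one of the functions \eqref{Three} is at least $\delta$ on the whole of $A_p\times A_q'\times{\rm supp}\,\chi_p\times{\rm supp}\,\chi_q'$. By \eqref{Iso}, the inner product in the statement equals $\sum_{p,q}G_{pq}(r)+o(1)$, where
\[
G_{pq}(r)=r^n\int_{A_p}\int_{A_q'}\int_\Sp a(x)\cdot b(y)\,\chi_p(\omega)\chi_q'(\omega)\,e^{2\pi ir\omega\cdot(y-x)}\de\omega\de\Ha(y)\de\Ha(x).
\]
This formula makes sense for all $r\in\R$. By Lemma~\ref{One}, the Cauchy--Schwarz inequality and the relation $G_{pq}(-r)=(-1)^n\overline{G_{pq}(r)}$, it defines a bounded function.

If the first function in \eqref{Three} is at least $\delta$, then $G_{pq}=0$. If the second one is, then $G_{pq}(r)=O(1/r)$ by \eqref{NSP}. If the third one is, then $G_{pq}$ is $r^n$ times the inverse Fourier transform of a finite measure on the compact set $\{s:{\rm dist}(s,\R\setminus I)\geq\delta\}$, so its spectrum lies in that set. We let $G$ be the sum of the terms of the third kind.
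\end{proof}

For a Borel set $I\subset\R$, we write
\[
E_I=t^{-1}(I),\qquad\Phi_I(r)=\langle V_r(a\one_{E_I}),V_r'(b\one_{\Psi(E_I)})\rangle,
\]
and we use the symbols $E_\ell$ and $\Phi_\ell$ when $I=\{\ell\}$. The function $t$ need not be locally constant, and its distribution may have a continuous part. As in Wiener's lemma, that part does not contribute in the mean.

\begin{prop}\label{Two}
For every $\ell\in\R$, the function $e^{-2\pi i\ell r}\Phi_\ell(r)$ is slowly oscillating. For every $\epsilon>0$ there is a finite set $X\subset\R$, which can be required to contain any given point, such that
\[
\M\Big(\langle V_ra,V_r'b\rangle-\sum_{\ell\in X}\Phi_\ell(r)\Big)\leq\epsilon\|b\|.
\]
\end{prop}

\begin{proof}
The function $c(r)=e^{-2\pi i\ell r}\Phi_\ell(r)$ is bounded and continuous. Let $0<\delta<1$. Lemma~\ref{Spectrum} with $I=(\ell-\delta,\ell+\delta)$ yields a bounded $G$ with spectrum in $(-\delta,\delta)$ and $\limsup|c-G|\leq\delta$. Fix a Schwartz function $\phi$ with $\hat\phi=1$ on $[-1,1]$. Then $G=G*(\delta\phi(\delta\,\cdot))$, and therefore
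\[
\limsup_{r\to+\infty}|G'(r)|\leq\delta\|\phi'\|_{L^1}\limsup_{r\to+\infty}|G(r)|\leq\delta\|\phi'\|_{L^1}(\|a\|\|b\|+1).
\]
Since $\delta$ is arbitrary, $c$ is slowly oscillating.

The measure $I\mapsto\|a\one_{E_I}\|^2$ is finite. Hence there is a set $X=\{t_0<\dots<t_m\}$, containing the given point, such that $t(E)\subset[t_0,t_m]$ and $\|a\one_{E_{I_k}}\|\leq\epsilon$ for each open interval $I_k=(t_{k-1},t_k)$. Partition $K$ into $K\setminus E$ and the sets $E_{t_k}$, $E_{I_k}$. Partition $K'$ into $K'\setminus\Psi(E)$ and the sets $\Psi(E_{t_k})$, $\Psi(E_{I_k})$. By the last assertion of Lemma~\ref{Spectrum},
\[
\langle V_ra,V_r'b\rangle=\sum_{\ell\in X}\Phi_\ell(r)+\sum_{k=1}^m\Phi_{I_k}(r)+o(1).
\]
Let $j\neq k$, and let $G_j$, $G_k$ be bounded functions with compact spectra in $I_j$, $I_k$. The spectrum of $G_j\overline{G_k}$ is compact and does not contain $0$, so this product has a bounded primitive. By Lemma~\ref{Spectrum}, it follows that $R^{-1}\int_0^R\Phi_{I_j}\overline{\Phi_{I_k}}\de r\to0$. Thus, by \eqref{Iso},
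\[
\M\Big(\Big|\sum_k\Phi_{I_k}\Big|^2\Big)\leq\sum_k\|a\one_{E_{I_k}}\|^2\,\|b\one_{\Psi(E_{I_k})}\|^2\leq\epsilon^2\|b\|^2,
\]
and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We start with (iii), of which (ii) is a special case. Let $(x,y)\in K_i\times K_j$ be a double normal of length $\ell$. Then $i\neq j$ by \eqref{Trans}, and for exactly one choice of the two orientations the pair is linked with $x\in E_\ell$. So $\ell$ is negligible unless $\Ha(E_\ell)>0$ for some pair of oriented patches. For each pair the sets $E_\ell$ are disjoint, hence $\Lambda(u,v)$ is at most countable.

Expand the inner product in \eqref{FN}. The terms with $i=j$ and opposite orientations vanish, since the caps are disjoint. By Lemma~\ref{One}, the other terms with $i=j$ contribute $\int_{U_N}[u]\cdot[v]\de\Ha+o(1)$ to $F_N$. To each term with $i\neq j$ we apply Proposition~\ref{Two}, with $a=[u]$ and $b=[v]$. We may assume $K_i\subset J_u$ and $K_j\subset J_v$, since otherwise the term vanishes.

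As the patches are disjoint, $\Phi_0=0$. Suppose that $|\ell|$ is negligible, and let $\mathcal N$ be a Borel null set as in the definition. Removing $\mathcal N$ from $E_\ell$ and from $\Psi(E_\ell)$ does not change $\Phi_\ell$, and it leaves no linked pair. So $\Phi_\ell\to0$ by Lemma~\ref{Spectrum}. Therefore $F_N-\int_{U_N}[u]\cdot[v]\de\Ha$ is an $\M$-limit of finite sums $\sum c_\ell(r)e^{2\pi i\ell r}$, with $c_\ell$ slowly oscillating and $|\ell|\in\Lambda(u,v)$. By Proposition~\ref{Reduction}, so is $F_{u,v}-\J(u,v)$. Taking real parts, and conjugating the terms with $\ell<0$, we obtain \eqref{Expansion}.

We now prove (i), and we may assume $\eta\leq1$. If $c$ is slowly oscillating and $\ell>0$, then $\int_r^{r+1/\ell}c(s)e^{2\pi i\ell s}\de s\to0$ as $r\to+\infty$. Since $c$ is bounded, the sum $P$ in \eqref{Expansion} satisfies
\begin{equation}\label{UniformMean}
\lim_{L\to+\infty}\ \sup_{r\geq0}\Big|\frac1L\int_r^{r+L}P(s)\de s\Big|=0.
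\end{equation}
For $k\geq1$ let $\epsilon_k=\eta4^{-k}/2$. By (iii), we can write $F_{u,v}-\J(u,v)=P_k+H_k$, where $P_k$ satisfies \eqref{UniformMean} and $\M(H_k)<\epsilon_k$. Moving into $P_k$ the restriction of $H_k$ to a long bounded interval, we may assume that
\[
\int_0^R|H_k|\de s\leq\epsilon_kR\qquad\forall R>0.
\]
Let $Z_k$ be the set of all $r\geq0$ such that $\int_r^{r+L}|H_k|\de s>2^{-k}L$ for some $L>0$. This set is open and does not contain $0$. If $r\leq R\leq L$, the integral is at most $2\epsilon_kL\leq2^{-k}L$, so only $L<R$ matters for $r\leq R$. The one-sided maximal inequality of F.~Riesz gives
\[
|Z_k\cap(0,R)|\leq2^k\int_0^{2R}|H_k|\de s\leq\eta2^{-k}R.
\]
Hence $Z=\bigcup_kZ_k$ has the required size. For every $k$,
\[
\limsup_{L\to+\infty}\ \sup_{r\notin Z}\Big|\frac1L\int_r^{r+L}F_{u,v}\de s-\J(u,v)\Big|\leq2^{-k},
\]
and \eqref{Shell} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Density}]
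Let $Z^{(m)}$ be given by Theorem~\ref{Main}(i) with $\eta=2^{-m}$. Choose $R_m\uparrow+\infty$ so that the average over the shell of thickness $L(r)$ is within $1/m$ of $\J(u,v)$ whenever $r\geq R_m$ and $r\notin Z^{(m)}$. The convergence holds outside $Z=\bigcup_m(Z^{(m)}\cap[R_m,R_{m+1}))$. This set has density zero, because $|Z\cap(0,R)|\leq R_m+2^{1-m}R$ for every $m$. The remaining claims follow from \eqref{Sphere} and the Koopman--von Neumann lemma: if $\M(G)=0$, then $G\to0$ outside a set of density zero.
\end{proof}

\section{Fourier coefficients of parallel jumps}\label{Sec3}

In this section all patches lie on $C^2$ graphs, and $\kappa_1(x),\dots,\kappa_n(x)$ are the eigenvalues of the differential of $\nu$ at $x$. We have to find the limit of $e^{-2\pi i\ell r}\Phi_\ell(r)$. The phase is only $C^2$ and the densities are only measurable, so the usual stationary phase formula does not apply. We use instead the classical device of Gaussian wave packets, see \cite{CF}. For $\epsilon\geq0$, define
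\[
V_{r,\epsilon}a(\omega)=r^{n/2}\chi(\omega)\int_Ka(x)\,e^{-\pi\epsilon r|\omega-\nu(x)|^2}e^{-2\pi ir\omega\cdot x}\de\Ha(x),
\]
so that $V_{r,0}=V_r$.

In the next two statements, $\ell\in\R$, and $K,K'$ are patches such that $\Psi(x)=x+\ell\nu(x)$ is a bijection of $K$ onto $K'$ with $\nu'\circ\Psi=\nu$. The case $K=K'$, $\ell=0$ is allowed. The functions $a$ and $b$ are bounded and Borel, and they are extended by zero outside $K$ and $K'$. Note that $\Psi$ is the restriction of a $C^1$ map on $\Gamma$, with Jacobian $\prod_j|1+\ell\kappa_j|$. All square roots are principal.

\begin{lemma}\label{Packets}
For $\epsilon\geq0$ and $\delta>0$, let $\Delta(\kappa)=(1+i\epsilon\kappa)(1+\ell\kappa-i\delta\kappa)$. Then
\[
\lim_{r\to+\infty}e^{-2\pi i\ell r}\langle V_{r,\epsilon}a,V'_{r,\delta}b\rangle=\int_Ka\cdot(b\circ\Psi)\prod_{j=1}^n\frac{|1+\ell\kappa_j|}{\Delta(\kappa_j)^{1/2}}\de\Ha.
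\]
\end{lemma}

\begin{proof}
The expression under the limit equals $\int_{K'}b(y)\cdot I_r(y)\de\Ha(y)$, where
\[
I_r(y)=r^n\int_Ka(x)\int_\Sp\chi\chi'\,e^{-\pi r(\epsilon|\omega-\nu(x)|^2+\delta|\omega-\nu'(y)|^2)}\,e^{2\pi ir(\omega\cdot(y-x)-\ell)}\de\omega\de\Ha(x).
\]
Fix $y=\Psi(x_0)$, and choose orthonormal coordinates in which $x_0=0$ and $\nu(x_0)=e_d$, so that $y=\ell e_d$. Then $\Gamma$ is the graph of a $C^2$ function $g$ on $\R^n$ with $|\nabla g|\leq1$. If $S$ is the differential of $\nu$ at $x_0$, then
\[
g(z)=-\tfrac12Sz\cdot z+o(|z|^2),\qquad\nu(z,g(z))=(Sz,1)+o(|z|).
\]
Substitute $x=(z,g(z))$ with $z=s/\sqrt r$, and $\omega=(p/\sqrt r,\omega_d)$ with $\omega_d=\sqrt{1-|p|^2/r}$. We find
\[
I_r(y)=\int_{\R^n}a(x)\sqrt{1+|\nabla g(z)|^2}\;h_r(s)\de s,\qquad h_r(s)=\int_{\R^n}A_r(p,s)e^{-2\pi ip\cdot s}\de p,
\]
where
\[
A_r=\frac{\chi(\omega)\chi'(\omega)}{\omega_d}\exp\Big(-\pi\epsilon r|\omega-\nu(x)|^2-\pi\delta r|\omega-e_d|^2+2\pi ir\big(\omega_d(\ell-g(z))-\ell\big)\Big).
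\]
On the support of $A_r$ we have $\omega_d\geq1/3$, by \eqref{Trans}. There, for $r\geq1$, the $p$-derivatives of positive order of $\sqrt r\,\omega$ are bounded, those of $r\omega_d$ are $O(1+|p|)$, and $r|\omega-e_d|^2\geq|p|^2$. Hence $|\partial_p^\beta A_r|\leq C_\beta e^{-\delta|p|^2}$, and integration by parts gives
\begin{equation}\label{Dom}
|h_r(s)|\leq C(1+|s|)^{-d},
\end{equation}
uniformly for $r\geq1$, $y\in K'$ and $x$ in a bounded subset of $\Gamma$. In particular, $I_r$ is uniformly bounded. For fixed $s$, dominated convergence gives
\[
h_r(s)\to h(s)=\int_{\R^n}\exp\big(-\pi\epsilon|p-Ss|^2-\pi(\delta+i\ell)|p|^2+\pi iSs\cdot s-2\pi ip\cdot s\big)\de p.
\]
Diagonalize $S$ and put $\alpha=\epsilon+\delta+i\ell$. In the direction of an eigenvalue $\kappa$, the exponent is $-\pi(\alpha p^2+2\gamma ps-\kappa\gamma s^2)$ with $\gamma=i-\epsilon\kappa$. Since $-\alpha\kappa\gamma-\gamma^2=\Delta(\kappa)$, we obtain
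\[
h(s)=\prod_{j=1}^n\alpha^{-1/2}\exp\big(-\pi s_j^2\,\Delta(\kappa_j)/\alpha\big).
\]
By \eqref{Dom}, each $\Delta(\kappa_j)/\alpha$ has positive real part, and so does $\alpha$. Thus $\int h\de s=\prod_j\Delta(\kappa_j)^{-1/2}$.

If $x_0$ is a Lebesgue point of $a$ on $\Gamma$, it follows from \eqref{Dom} that $I_r(y)\to a(x_0)\prod_j\Delta(\kappa_j(x_0))^{-1/2}$. This is the case for a.e.\ $y\in K'$, because $\Psi$ maps null sets to null sets. Dominated convergence and the area formula complete the proof.
\end{proof}

\begin{prop}\label{Amplitude}
The limit of $e^{-2\pi i\ell r}\langle V_ra,V_r'b\rangle$ as $r\to+\infty$ exists. If $\ell>0$, it equals
\[
\int_Kq_\ell(x,\nu(x))\,a(x)\cdot b(\Psi(x))\de\Ha(x).
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{Packets} to the pair $K',K'$ at distance $0$, with $\epsilon=0$ and with $\epsilon=\delta$. The limits of $\langle V'_rb,V'_{r,\delta}b\rangle$ and of $\|V'_{r,\delta}b\|^2$ exist, and both tend to $\|b\|^2$ as $\delta\to0^+$. Together with \eqref{Iso}, this gives
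\[
\lim_{\delta\to0^+}\ \lim_{r\to+\infty}\|V'_{r,\delta}b-V'_rb\|=0.
\]
So it is enough to take $\epsilon=0$ in Lemma~\ref{Packets} and let $\delta\to0^+$. Each factor $|1+\ell\kappa|(1+\ell\kappa-i\delta\kappa)^{-1/2}$ is bounded by $|1+\ell\kappa|^{1/2}$, and it converges to this value if $1+\ell\kappa\geq0$. If $1+\ell\kappa<0$, then $-\delta\kappa$ has the sign of $\ell$, and the factor converges to $-i\,{\rm sgn}(\ell)|1+\ell\kappa|^{1/2}$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AP}]
Choose the patches $K_i$ of Section~\ref{Sec2} on $C^2$ graphs. Proposition~\ref{Amplitude}, applied to the patches $E_\ell$ and $\Psi(E_\ell)$, shows that all the amplitudes $e^{-2\pi i\ell r}\Phi_\ell(r)$ in the proof of Theorem~\ref{Main}(iii) converge. They can thus be replaced by constants.

Fix $\ell>0$. Each point is the first endpoint of at most two double normals of length $\ell$, and the second endpoint of at most two. Summing over all pairs of oriented patches $K_i\subset J_u$ and $K_j\subset J_v$, and using the area formula, we get
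\[
\sum\int_{E_\ell}|[u]|^2\de\Ha\leq2\J(u),\qquad\sum\int_{E_\ell}|q_\ell|^2\,|[v]\circ\Psi|^2\de\Ha\leq2\J(v).
\]
The double normals not counted here have an endpoint in $\mathcal N_0$. They do not contribute to \eqref{Jl}: by the area formula again, $q_\ell=0$ a.e.\ where $x+\ell\omega\in\mathcal N_0$. Hence \eqref{Jl} converges absolutely. By Propositions~\ref{Two} and~\ref{Amplitude}, $R^{-1}\int_0^RF_N(r)e^{-2\pi i\ell r}\de r$ tends to the part of \eqref{Jl} that comes from double normals in $U_N\times U_N$. Letting $N\to+\infty$ and using Proposition~\ref{Reduction}, we obtain \eqref{Bohr}.

Clearly \eqref{Sphere} forces the limits \eqref{Bohr} to vanish. Conversely, suppose that they all vanish, and let $G=F_{u,v}-\J(u,v)$. Since $G$ is real and has mean zero, its product with any trigonometric polynomial has mean zero. Take a trigonometric polynomial $P$ with $\M(G-P)<\epsilon$. The function $Q=\overline P/(|P|+\epsilon)$ is a uniform limit of trigonometric polynomials, so $GQ$ has mean zero. Since $|Q|\leq1$, the mean of $PQ$ is at most $\epsilon$. As $PQ\geq|P|-\epsilon$, we get $\M(P)\leq2\epsilon$ and $\M(G)\leq3\epsilon$, which proves \eqref{Sphere}.
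\end{proof}

\begin{rem}
For $C^2$-rectifiable jump sets, $\Lambda(u,v)=\emptyset$ if and only if \eqref{Sphere} holds for all pairs $(\varphi u,\psi v)$ with $\varphi,\psi\in C_c^\infty(\R^d)$. Indeed, $\Lambda(\varphi u,\psi v)\subset\Lambda(u,v)$. On the other hand, $\J_\ell(\varphi u,\psi v)$ is the integral of $\varphi(x)\psi(y)$ against a finite measure on the double normals of length $\ell$. If this measure vanishes, then $q_\ell=0$ a.e.\ on each set $E_\ell$ above. Then each $\Psi(E_\ell)$ is null, and $\ell$ is negligible.
\end{rem}

\section{Discrepancy at a single dilation}\label{Sec4}

For a set $\mathcal P$ of $N$ points and $k\in\Z^d$, let $w_k=|\sum_{p\in\mathcal P}e^{2\pi ik\cdot p}|^2$. Parseval's identity in $\tau$, followed by integration in $\rho$, gives
\begin{equation}\label{Parseval}
\mathcal D(u;\mathcal P,\delta)=\frac{\delta^{d-1}}{2\pi^2\Ha(\Sp)}\sum_{k\neq0}w_k\,|k|^{-d-1}F_u(\delta|k|).
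\end{equation}
We also recall the Cassels--Montgomery inequality, proved for instance in \cite[Sec.~4]{BG}: for every $X>0$,
\begin{equation}\label{CM}
\sum_{0<|k|\leq X}w_k\geq2^{-d}|B_X|\,N-N^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Disc}]
The function $e(R)=R^{-1}\int_0^R|F_u-\J(u)|\de r$ is bounded, and it tends to $0$ by Theorem~\ref{Main}(ii). For $\mathcal P=\{0\}$ we have $w_k=1$. By \eqref{Parseval}, the mean over $(0,R)$ of the distance between $r^{1-d}\mathcal D(u;\{0\},r)$ and the claimed limit is at most $C\sum_{k\neq0}|k|^{-d-1}e(R|k|)$. This tends to $0$, and the first claim follows.

For the second claim we may assume $\J(u)>0$. Choose $X$ so that $|B_X|=3\cdot2^dN$. Then the sum in \eqref{CM} is at least $2N^2$. Fix $k_0\geq1$, and suppose first that $W=\sum_{k_0<|k|\leq X}w_k\geq N^2$. By \eqref{Parseval}, for a dimensional constant $c_d>0$,
\[
\mathcal D(u;\mathcal P,\delta)\geq2c_d\,\delta^{d-1}N^{(d-1)/d}\,G(\delta),\qquad G(\delta)=\frac1W\sum_{k_0<|k|\leq X}w_kF_u(\delta|k|).
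\]
Since $\int_0^1|G-\J(u)|\de\delta\leq\sup_{R\geq k_0}e(R)$, the set in the statement has measure at most $2\sup_{R\geq k_0}e(R)/\J(u)$.

If instead $W<N^2$, then $\sum_{0<|k|\leq k_0}w_k\geq N^2$. By \eqref{Parseval}, the set in the statement is contained in
\[
\Big\{\delta\in(0,1):\min_{0<|k|\leq k_0}F_u(\delta|k|)\leq C_d\,\J(u)\,k_0^{d+1}N^{-(d+1)/d}\Big\},
\]
which does not depend on $\mathcal P$. Its measure tends to $0$ as $N\to+\infty$, because $F_u$ is real analytic, nonnegative and not identically zero. We conclude by letting $N\to+\infty$ and then $k_0\to+\infty$.
\end{proof}

\section{Appendix}

We write $x=(x',x_d)$ and $\xi=(\xi',\xi_d)$, with $x',\xi'\in\R^n$.

\begin{proof}[Proof of Theorem~\ref{Sharp}(i)]
Let $\phi$ be a real even Schwartz function with $\hat\phi\geq0$, and $\hat\phi=1$ on $\{|\xi'|\leq1,\ |\xi_d|\leq1\}$. Choose $r_j\geq4^j$ with $L(r_j)\leq2^{-j}r_j$, and set
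\[
u=\sum_{j\geq1}u_j,\qquad u_j(x)=j^{-2}\phi\big(2^{j/n}x',2^{-j}r_jx_d\big)\cos(2\pi r_jx_d).
\]
The dilation inside $\phi$ has determinant $r_j$, so $\|u_j\|_\infty+\|u_j\|_{W^{1,1}}\leq Cj^{-2}$. Thus $u$ is bounded, continuous and in $W^{1,1}(\R^d)$. Moreover, every $\hat u_j$ is nonnegative.

Let $r_j\leq r\leq(1+2^{-j})r_j$. The cap $\{\xi\in\partial B_r:\xi_d>0,\ |\xi'|\leq2^{j/n}\}$ has area at least $c2^j$. On it $|\xi_d-r_j|\leq2^{-j}r_j$, and hence $\hat u\geq\hat u_j\geq j^{-2}/(2r_j)$. Therefore $F_u(r)\geq c2^jj^{-4}$. The mean of $F_u^p$ over $(0,2r_j)$ is then at least $2^{-j-1}(c2^jj^{-4})^p$, which diverges for $p>1$.
\end{proof}

The second example is a slab bounded by two translates of a graph. The graph has steps of height $N_j^{-2}$ and width about $N_j^{-1}$. They are invisible at frequency $N_j$, but they act as a diffraction grating at frequency $N_j^2$.

\begin{proof}[Proof of Theorem~\ref{Sharp}(ii)]
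Let $\theta$ be the $1$-periodic function equal to $0$ on $[0,\frac12)$ and to $1$ on $[\frac12,1)$. For $0<\rho<1$, let $\gamma_k(\rho)$ be the Fourier coefficients of $e^{-2\pi i\rho\theta}$. We have $\sum_k|\gamma_k(\rho)|^2=1$ and $\gamma_1(\rho)\neq0$, so
\[
\gamma:=\int_0^1\sum_{k\in\Z}|\gamma_k(\rho)|^2\cos(\pi k^2/\rho)\de\rho<1.
\]
Let $m$ be a large integer, and let $Q\subset\R^n$ be the ball of radius $m$ centred at $0$. Below, $C$ denotes dimensional constants.

\emph{Construction.} Choose smooth $1$-periodic functions $\theta_j$, with values in $[0,1]$, that differ from $\theta$ on a set of measure at most $2^{-j}/m$ in each period. We define integers $N_j$ inductively, starting from $N_0=1$. Given $N_1,\dots,N_{j-1}$, the functions
\[
w_{j,\tau}(x')=\one_Q(x')\exp\Big(-2\pi i\tau\sum_{1\leq l<j}N_l^{-2}\theta(N_lx_1)\Big),\qquad\tau\in\R,
\]
form a bounded subset of a finite-dimensional subspace of $L^2(\R^n)$. So there is $A_j\geq1$ such that
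\begin{equation}\label{Tight}
\int_{|\xi'|>A_j}|\widehat{w_{j,\tau}}|^2\de\xi'\leq1/j\qquad\forall\tau\in\R.
\end{equation}
Take $N_j\geq j(A_j^2+N_{j-1})$ so large that $\|\theta_j\|_{C^2}N_j^{-1/j}\leq2^{-j}/m$. Set
\[
f(x')=\sum_{j\geq1}N_j^{-2}\theta_j(N_jx_1),\qquad g(x')=\sum_{j\geq1}N_j^{-2}\theta(N_jx_1).
\]
The $j$-th term of $f$ has $C^{1,\alpha}$ norm at most $C\|\theta_j\|_{C^2}N_j^{\alpha-1}$, so $f\in C^{1,\alpha}$ for every $\alpha<1$. Moreover, $|\nabla f|\leq1/m$ and $|Q\cap\{f\neq g\}|\leq C|Q|/m$.

By attaching a rounded rim of fixed profile to $Q\times(0,1)$, we obtain a smooth bounded domain $\Omega_0$ with $\Omega_0\cap(Q\times\R)=Q\times(0,1)$ and ${\rm Per}(\Omega_0\setminus(Q\times\R))\leq C|Q|/m$. We define
\[
\Omega=\{(x',x_d+f(x')):x\in\Omega_0\},\qquad\Omega_1=\Omega\cap(Q\times\R).
\]
We shall show that the real part of the expression in \eqref{Bohr}, namely
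\[
c(R)=\frac1{2R}\int_{B_R}|\widehat{D\one_\Omega}|^2\cos(2\pi|\xi|)\de\xi,
\]
has no limit.

\emph{Reduction to the two faces.} The perimeter of $\Omega\setminus\Omega_1$ and the masses $|D_k\one_{\Omega_1}|(\R^d)$, for $k<d$, are at most $C|Q|/m$. Furthermore,
\[
\widehat{D_d\one_{\Omega_1}}(\xi',\tau)=(1-e^{-2\pi i\tau})\int_Qe^{-2\pi i(\xi'\cdot x'+\tau f(x'))}\de x'.
\]
Let $w_\tau=\one_Qe^{-2\pi i\tau g}$, and consider the function $(1-e^{-2\pi i\tau})\widehat{w_\tau}(\xi')e_d$ in $L^2(B_R,\de\xi/R)$. By Plancherel's theorem in $\xi'$, its norm is at most $C|Q|^{1/2}$. By the same theorem and \eqref{Uniform}, its distance from $\widehat{D\one_\Omega}$ is at most $C(|Q|/m)^{1/2}$. Using the symmetry $\xi\mapsto-\xi$, we get
\begin{equation}\label{Close}
|c(R)-\tilde c(R)|\leq Cm^{-1/2}|Q|\qquad\forall R>0,
\end{equation}
where, with $\tau=\rho R$,
\begin{align*}
\tilde c(R)&=2\int_0^1(1-\cos2\pi\tau)\,Y_R(\rho)\de\rho,\\
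Y_R(\rho)&=\int_{|\xi'|^2<R^2-\tau^2}|\widehat{w_\tau}(\xi')|^2\cos\big(2\pi\sqrt{\tau^2+|\xi'|^2}\,\big)\de\xi'.
\end{align*}
Since $|Y_R|\leq|Q|$, it suffices to study $Y_R(\rho)$ for fixed $\rho\in(0,1)$.

\emph{The radii $R=N_j$.} Here $\|w_\tau-w_{j,\tau}\|\to0$, because $\tau\sum_{l\geq j}N_l^{-2}\to0$. By \eqref{Tight}, all but $o(1)$ of the mass of $|\widehat{w_\tau}|^2$ lies in $\{|\xi'|\leq A_j\}$. On this ball $\sqrt{\tau^2+|\xi'|^2}=\tau+o(1)$, since $A_j^2\leq N_j/j$. Thus $Y_R(\rho)=|Q|\cos2\pi\tau+o(1)$, and
\[
\tilde c(N_j)\to-|Q|.
\]

\emph{The radii $R=N_j^2$.} Now $\|w_\tau-w_{j,\tau}e^{-2\pi i\rho\theta(N_jx_1)}\|\to0$, because $N_j/N_{j+1}\to0$. Replacing the periodic factor by its Fourier sum over $|k|\leq k_0$ produces an error of squared norm at most $C|Q|\sum_{|k|>k_0}|\gamma_k(\rho)|^2$, uniformly in $j$. Hence, by \eqref{Tight}, for each fixed $k$ the mass of $|\widehat{w_\tau}|^2$ in the ball $\{|\xi'-kN_je_1|\leq A_j\}$ tends to $|\gamma_k(\rho)|^2|Q|$. These limits add up to the total mass $|Q|$. On the $k$-th ball we have $\sqrt{\tau^2+|\xi'|^2}=\tau+k^2/(2\rho)+o(1)$, so
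\[
Y_R(\rho)=|Q|\sum_{k\in\Z}|\gamma_k(\rho)|^2\cos(2\pi\tau+\pi k^2/\rho)+o(1).
\]
Dominated convergence and the Riemann--Lebesgue lemma give
\[
\tilde c(N_j^2)\to-\gamma|Q|.
\]
Since $\gamma<1$ does not depend on $m$, it follows from \eqref{Close} that $c(R)$ has no limit when $m$ is large enough. Finally, if $F_{\one_\Omega}$ were an $\M$-limit of trigonometric polynomials, then $c(R)$ would converge.
\end{proof}

\end{document}
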